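\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\osc}{\operatorname{osc}}

\title[Clusters for the Schr\"odinger-Poisson-Slater problem]{Existence and nonexistence of cluster solutions for the Schr\"odinger-Poisson-Slater problem at a local minimum of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive solutions of the system in $\R^3$
\[
-\e^2\Delta u+V(x)u+\phi u=u^p,\qquad -\Delta\phi=u^2,\qquad p\in(1,5),
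\]
with several bumps that collapse to a strict local minimum of $V$, placed at the origin. For $V\in C^{2,\gamma}$ we prove that such solutions exist if and only if $D^2V(0)$ is singular. For continuous $V$ they exist as soon as $V(x)-V(0)=o(|x|^2|\log|x||^{-3})$, and $o$ cannot be replaced by $O$. Under the hypotheses of Ruiz and Vaira, we show that the number of bumps can be as large as $\e^{-3}$, up to an explicit power of $|\log\e|$.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Schr\"odinger-Poisson-Slater system
\begin{equation}\label{sps}
\left\{\begin{array}{l}
-\e^2\Delta u+V(x)u+\phi u=u^p,\\
-\Delta\phi=u^2,
\end{array}\right.\qquad (u,\phi)\in H^1(\R^3)\times D^{1,2}(\R^3),
\end{equation}
with $p\in(1,5)$, comes from a local approximation of the Hartree-Fock exchange term \cite{Slater}. It also describes a charged wave interacting with its own field \cite{BF}. As $\e\to0$, its simplest positive solutions are close to sums of rescaled copies of $U$, the positive radial solution of $-\Delta U+U=U^p$ in $H^1(\R^3)$.

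Without the Poisson term, Kang and Wei \cite{KW} proved that several bumps can gather at a local maximum of $V$, but not at a nondegenerate local minimum. For \eqref{sps}, single bumps near critical points of $V$ were found in \cite{IV}, and concentration at local minima for general nonlinearities in \cite{Seok}. For constant $V$, clusters were constructed in \cite{DW} and, with changes of sign, in \cite{IV2}. Further results on existence, local uniqueness and nondegeneracy of multi-bump solutions are in \cite{DLY,LLTY,CDLY}.

Our starting point is the work of Ruiz and Vaira \cite{RV}, who discovered that the Coulomb repulsion can hold several bumps apart near a \emph{minimum}. We assume throughout:
\begin{itemize}
\item[(V0)] $V$ is continuous and bounded, and $\inf V>0$;
\item[(V1)] $V(0)=1<V(x)$ for $0<|x|\le r_0$.
\end{itemize}
The normalization $V(0)=1$ is obtained by scaling, and $r_0$ may be decreased when convenient. A \emph{$K$-cluster} is a family of positive solutions $u_\e$ of \eqref{sps}, with $\e\to0$ possibly along a sequence, for which there are points $Q_1^\e,\dots,Q_K^\e\to0$ such that
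\[
\frac{|Q_i^\e-Q_j^\e|}{\e}\to\infty\quad(i\ne j),\qquad
\Big\|u_\e(\e\,\cdot)-\sum_{i=1}^KU(\cdot-Q_i^\e/\e)\Big\|_{H^1}\to0 .
\]
In \cite{RV}, $K$-clusters are obtained for each fixed $K$ under the condition
\begin{itemize}
\item[(V2)] $V=1+|g|^\alpha$ near $0$, with $g\in C^{2,1}$ and $\alpha>2$.
\end{itemize}
This is restrictive. By (V1), $g$ has an extremum at $0$, so (V2) forces $V-1=o(|x|^4)$. The authors describe (V2) as technical, and note that $V-1\le C|x|^\alpha$ is enough for most of their proof.

Our main result determines which minima of a smooth potential carry clusters. Write $\osc(r)=\sup\{|D^2V(x)-D^2V(y)|:x,y\in B_{r_0},\ |x-y|\le r\}$, where matrices carry the operator norm.

\begin{theorem}\label{main}
Assume (V0), (V1), $V\in C^2(B_{r_0})$ and $\osc(r)=o(|\log r|^{-3})$ as $r\to0$ (for instance, $V\in C^{2,\gamma}(B_{r_0})$).
\begin{itemize}
\item[(i)] If $\det D^2V(0)=0$, then for every $K\geq 1$ there is a $K$-cluster, defined for all small $\e$.
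\item[(ii)] If $\det D^2V(0)\ne0$, then there is no $K$-cluster with $K\ge2$.
\end{itemize}
\end{theorem}

Thus one degenerate direction suffices, as for $V=1+x_1^2+x_2^2+x_3^4$ near $0$. The next result needs no differentiability. In particular, it shows that (V2) can be replaced by the bound $V-1\le C|x|^\alpha$, $\alpha>2$.

\begin{theorem}\label{rough}
Assume (V0), (V1), and that $V(x)-1=o(|x|^2|\log|x||^{-3})$ as $x\to0$ inside some nonempty open cone with vertex $0$. Then for every $K\geq 1$ there is a $K$-cluster, defined for all small $\e$.
\end{theorem}

Part (ii) of Theorem \ref{main} is a special case of the following statement.

\begin{theorem}\label{non}
There is $\lambda_*=\lambda_*(p)>0$ with this property. If (V0), (V1) hold, $V\in C^2(B_{r_0})$, and $D^2V(x)\ge\lambda_*|\log|x||^{-3}\,\mathrm{Id}$ for all small $x\neq0$, then there is no $K$-cluster with $K\ge2$.
\end{theorem}

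We can also let $K$ grow as $\e\to0$. From now on we write
\[
\ell=|\log\e|,\qquad \eta=\tfrac12(\inf V)^{1/2}\le\tfrac12,\qquad M=160/\eta .
\]

\begin{theorem}\label{many}
Assume (V0), (V1) and $V\in C^2(B_{r_0})$. There is $\theta>0$, depending only on $p$ and $\inf V$, with this property. Let $\e^2\le\mu_\e\to0$ and suppose that, for small $\e$,
\[
|D^2V|\le\theta\ell^{-3}\quad\text{on }\ \Omega_\e=\{x\in B_{r_0}:V(x)<1+\mu_\e\}.
\]
Then for all small $\e$ and every integer $1\le K\le\theta\,\e^{-3}(\mu_\e\ell)^{3/2}$ there are a positive solution $u_\e$ of \eqref{sps} and points $Q_1,\dots,Q_K\in\Omega_\e$ such that
\begin{equation}\label{profile}
\begin{gathered}
|Q_i-Q_j|\ge M\e\ell\quad(i\neq j),\\
\Big|u_\e(\e x)-\sum_iU(x-Q_i/\e)\Big|\le o(1)\sum_ie^{-\eta|x-Q_i/\e|},
\end{gathered}
\end{equation}
where $o(1)$ is uniform in $x$ and $K$. For fixed $K$ these solutions form a $K$-cluster.
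\end{theorem}

\begin{corollary}\label{cor}
Assume (V0) and (V1).
\begin{itemize}
\item[(a)] If $V$ is $C^2$ and $|D^2V|\le C(V-1)^{1-2/\alpha}$ near $0$ for some $\alpha>2$, then for small $\e$ there are positive solutions satisfying \eqref{profile}, with $\max_i|Q_i|\to0$, for every
\begin{equation}\label{Kbound}
1\le K\le c\,\e^{-3}|\log\e|^{-3(\alpha+1)/(\alpha-2)} .
\end{equation}
\item[(b)] Let $V=1+\lambda|x|^2|\log|x||^{-3}$ near $0$. If $0<\lambda\le\theta/81$, there are $K$-clusters for every $K$. If $\lambda\ge\lambda_*$, there are none with $K\ge2$.
\end{itemize}
\end{corollary}

For (a), apply Theorem \ref{many} with $\mu_\e$ a small multiple of $\ell^{-3\alpha/(\alpha-2)}$. For (b), note that $D^2V=(2\lambda\,\mathrm{Id}+o(1))|\log|x||^{-3}$. Theorem \ref{non} gives the second claim, and Theorem \ref{many} with $\mu_\e=\e$ gives the first, because then $\Omega_\e\subset B_{\e^{1/3}}$.

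The hypothesis of (a) follows from (V2). By the \L ojasiewicz inequality it also holds for every analytic $V$ with (V1) and $D^2V(0)=0$. For $V=1+|x|^\alpha$ near $0$, the bound \eqref{Kbound} is optimal up to the constant among solutions satisfying \eqref{profile} (Proposition \ref{optimal}). The potentials in (b) have $D^2V(0)=0$ and $\osc(r)=O(|\log r|^{-3})$. Hence $o$ cannot be replaced by $O$ in Theorem \ref{main} or in Theorem \ref{rough}.

We do not determine the exact transition value of $\lambda$ in (b). Nor do we exclude that bumps packed more tightly than in \eqref{profile} could improve the logarithmic factor in \eqref{Kbound}.

The heuristic reason for the third power of the logarithm is simple. Two bumps at distance $\e d$ repel with a force of order $\e^2d^{-2}$ and attract with a force of order $e^{-d}/d$. Repulsion wins only for $d\gtrsim\ell$. It must also balance the confining force $\e^2d\,|D^2V|$, which requires $|D^2V|\lesssim\ell^{-3}$ in some direction.

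As in \cite{RV}, existence is proved by a Lyapunov-Schmidt reduction followed by a minimization. The linear estimates that are uniform in $K$ follow the method of Lin, Ni and Wei \cite{LNW}; see also \cite{AWZ}. To keep many bumps apart we adapt an unpublished argument of Lieb on Coulomb gases, presented in \cite[Theorem 4.5]{Rou} and \cite{Lew}. Nonexistence rests on a balance of forces, in the spirit of \cite{KW}.

Section \ref{prel} fixes the notation and Section \ref{aux} solves the auxiliary equation. Theorems \ref{main}(i) and \ref{rough} are proved in Section \ref{red}, Theorem \ref{many} in Section \ref{sec:many}, and Theorem \ref{non} in Section \ref{sec:non}.

\section{Preliminaries}\label{prel}

We use the following known facts (see \cite{Kwong,AM}). As $r\to\infty$,
\begin{equation}\label{decay}
re^rU(r)\to A>0,\qquad U'(r)/U(r)\to-1 .
\end{equation}
In particular $|\nabla U|\le CU\le Ce^{-|x|}/(1+|x|)$. Every $H^1$ solution of $-\Delta w+w=pU^{p-1}w$ is a linear combination of the $\partial_kU$. The same is true of bounded solutions, since they decay exponentially. We put $m_0=\int U^2$ and $\sigma=\min\{1,p-1\}$.

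Let $G=1/(4\pi|x|)$, $\phi_u=G*u^2$ and $V_\e(x)=V(\e x)$. After the change of variables $x\mapsto\e x$, the positive solutions of \eqref{sps} are the nontrivial solutions of
\begin{equation}\label{eq}
S(u):=-\Delta u+V_\e u+\e^2\phi_uu-u_+^p=0,\qquad u\in H^1(\R^3).
\end{equation}
Positivity follows from the maximum principle. The operator $S$ is the derivative of the $C^2$ functional
\[
I(u)=\frac12\int\big(|\nabla u|^2+V_\e u^2\big)+\frac{\e^2}4\int\phi_uu^2-\frac1{p+1}\int u_+^{p+1}.
\]

For $\bP=(P_1,\dots,P_K)$ let $d=d(\bP)=\min_{i\ne j}|P_i-P_j|$, with $d=\infty$ if $K=1$, and let $U_i=U(\cdot-P_i)$. We always work in the regime
\begin{equation}\label{regime}
\e+d^{-1}+\max_i|\e P_i|\to0 .
\end{equation}
Unless $K$ is declared fixed, all constants and all terms $o(1)$ are uniform in $K$ and $\bP$.

Given $x$, label the points $P_{(1)},P_{(2)},\dots$ by increasing distance from $x$. Comparing volumes gives $|x-P_{(n)}|\ge\max\{d/2,\,dn^{1/3}/4\}$ for $n\ge2$. Taking $x=0$ we get $\e^3K\to0$. For $K\geq2$ we also get
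\begin{equation}\label{count}
\begin{aligned}
&\textstyle\sum_{n\ge2}|x-P_{(n)}|^{-s}\le CK^{1-s/3}d^{-s}&&(s=1,2),\\
&\textstyle\sum_{n\ge2}|x-P_{(n)}|^{s}\ge c_sK^{1+s/3}d^{s}&&(s>0),\\
&\textstyle\sum_{n\ge2}e^{-s|x-P_{(n)}|}\le C_se^{-sd/2}&&(s>0).
\end{aligned}
\end{equation}
Define
\[
\omega(x)=\sum_ie^{-\eta|x-P_i|},\qquad\|h\|_*=\|h/\omega\|_\infty .
\]
By \eqref{count}, $\omega\le C$ on $\R^3$ and $\omega\le Ce^{-\eta|x-P_i|}$ on $B(P_i,d/2)$. Since $G*e^{-\eta|\cdot|}\le C/(1+|x|)$,
\begin{equation}\label{phiomega}
\e^2\|\phi_\omega\|_\infty\le C\e^2(1+K^{2/3}/d)=o(1).
\end{equation}
Set $D=M\ell$. By the choice of $M$,
\begin{equation}\label{tail}
\int_{\R^3\setminus\bigcup_iB(P_i,D/4)}\omega^2\le CKe^{-\eta D/8}\le C\e^{17}.
\end{equation}
Let $\chi$ be a radial cut-off function, equal to $1$ on $B_{D/4}$ and supported in $B_{D/3}$, whose first two derivatives are bounded uniformly in $\e$. Put
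\[
\bar U=\chi U,\qquad m=\int\bar U^2=m_0+o(1),\qquad
\cV(P)=\frac12\int\big(V_\e(P+x)-1\big)\bar U^2(x)\,dx .
\]

Finally, fix a radial function $0\le\zeta\in C_c^\infty(B_1)$, $\zeta\not\equiv0$, and set
\[
Z_{ik}=(\zeta\,\partial_kU)(\cdot-P_i),\qquad
X_\bP=\Big\{w\in H^2:\int wZ_{ik}=0\ \text{ for all }i,k\Big\}.
\]
Then $\int Z_{ik}\,\partial_lU_i=a_0\delta_{kl}$ with $a_0>0$. We denote by $Y_\bP$ the span of the $Z_{ik}$.

\section{The Lyapunov-Schmidt reduction. The auxiliary equation}\label{aux}

Let $q=p\sum_iU_i^{p-1}$ and $\cL=-\Delta+V_\e-q$.

\begin{lemma}\label{linear}
In the regime \eqref{regime}, for each $h\in L^2$ there is a unique $w=Th\in X_\bP$ with $\cL w-h\in Y_\bP$. Moreover,
\[
\|Th\|_*\le C\|h\|_*,\qquad\|Th\|_{H^1}\le C\|h\|_2 .
\]
\end{lemma}

\begin{proof}
Let $w\in X_\bP$ satisfy $\cL w=h+\sum c_{ik}Z_{ik}$, with $h\in L^2\cap L^\infty$. We first show that
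\begin{equation}\label{sup}
\|w\|_\infty\le C\|h\|_\infty .
\end{equation}
Test the equation with $\partial_kU_i$. We have $\|\cL\,\partial_kU_i\|_1=o(1)$ and $\sum_{j\ne i}\sum_l|\int Z_{jl}\partial_kU_i|=o(1)$. Therefore
\[
\max|c_{ik}|\le C\|h\|_\infty+o(1)\|w\|_\infty .
\]
Fix $r_1\ge1$ so that $q\le\eta^2$, and hence $V_\e-q\ge3\eta^2$, outside $E=\bigcup_i\overline{B}(P_i,r_1)$.

If \eqref{sup} fails, there is a sequence in the regime \eqref{regime} with $\|w\|_\infty=1$ and $\|h\|_\infty\to0$. Then $\max|c_{ik}|\to0$. By the maximum principle, $|w|$ takes the value $1$ in some $\overline B(P_i,r_1)$. After translating this $P_i$ to the origin, a subsequence converges locally uniformly to a bounded nonzero solution of $-\Delta w+w=pU^{p-1}w$ which is orthogonal to each $\zeta\partial_kU$. This contradicts the nondegeneracy of $U$, and proves \eqref{sup}.

The quadratic form of $\cL$ is a compact perturbation of a coercive form. So \eqref{sup} and the Fredholm alternative give the existence and uniqueness of $Th$.

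Outside $E$ we have $\cL\omega\ge2\eta^2\omega$, and on $E$ we have $\omega\ge e^{-\eta r_1}$. Comparison with a multiple of $\|h\|_*\omega$, together with \eqref{sup}, gives the first estimate.

The operator $T$ is symmetric in $L^2$. By duality, \eqref{sup} also holds with the $L^1$ norm, and then with the $L^2$ norm by the Riesz-Thorin theorem. Testing the equation with $w$ gives the second estimate.
\end{proof}

\begin{lemma}\label{nonlinear}
Let $\|v\|_*\le C_0$ and $\|v-\sum_iU_i\|_\infty\le\tau\le1$. Then, for both norms $\|\cdot\|_*$ and $\|\cdot\|_2$,
\[
\|S'(v)\xi-\cL\xi\|\le(C\tau^\sigma+o(1))\|\xi\| .
\]
Consequently $|I''(v)[\xi,\xi]|\le C\|\xi\|_{H^1}^2$. If $v'$ satisfies the same hypotheses as $v$, then
\begin{equation}\label{lip}
\|S(v)-S(v')-\cL(v-v')\|\le(C\tau^\sigma+o(1))\|v-v'\| .
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
S'(v)\xi-\cL\xi=(q-pv_+^{p-1})\xi+\e^2\phi_v\xi+2\e^2v\,G*(v\xi).
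\]
By \eqref{count}, $\|q-pv_+^{p-1}\|_\infty\le C\tau^\sigma+o(1)$. The second term, and the third in the norm $\|\cdot\|_*$, are controlled by \eqref{phiomega}. For the third term in $L^2$, the Cauchy-Schwarz inequality gives $|G*(v\xi)|^2\le\phi_v\phi_\xi$, whence
\[
\int v^2|G*(v\xi)|^2\le\|\phi_v\|_\infty\int\phi_v\xi^2\le C\|\phi_\omega\|_\infty^2\|\xi\|_2^2 .
\]
Integration along the segment from $v'$ to $v$ gives \eqref{lip}.
\end{proof}

Fix a function $\rho_\e\to0$, to be chosen in each application. We call $\bP$ \emph{admissible} if $d(\bP)\ge D$ and $|\e P_i|\le\rho_\e$ for all $i$. For such $\bP$ we set
\[
z_\bP=\sum_i\bar U(\cdot-P_i),\qquad\cB_\bP=\{v\in X_\bP:\|v-z_\bP\|_*\le\tau\},
\]
where $\tau>0$ is a small constant. The summands of $z_\bP$ have disjoint supports, and $z_\bP\in X_\bP$ by symmetry.

\begin{proposition}\label{auxprop}
For small $\e$ and admissible $\bP$, there is a unique $u_\bP\in\cB_\bP$ with $S(u_\bP)\in Y_\bP$. It satisfies $\|u_\bP-z_\bP\|_*=o(1)$. If $v\in\cB_\bP$, $\cR\in L^2$ and $S(v)-\cR\in Y_\bP$, then
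\begin{equation}\label{stab}
\|v-u_\bP\|_{H^1}\le C\|\cR\|_2,\qquad|I(v)-I(u_\bP)|\le C\|\cR\|_2^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $z=z_\bP$. Then
\begin{equation}\label{Sz}
S(z)=\sum_i(-\Delta\bar U+\bar U-\bar U^p)(\cdot-P_i)+(V_\e-1)z+\e^2\phi_zz .
\end{equation}
The function in the first bracket vanishes on $B_{D/4}$ and is $O(e^{-|x|})$. Also $V_\e-1=o(1)$ on the support of $z$. With \eqref{phiomega}, this gives $\|S(z)\|_*=o(1)$.

The equation for $w=u_\bP-z$ is
\[
w=-T\big(S(z)+N(w)\big),\qquad N(w)=S(z+w)-S(z)-\cL w,
\]
and $N$ involves no derivatives. By Lemmas \ref{linear} and \ref{nonlinear}, for small $\tau$ the right-hand side is a contraction of the ball $\|w\|_*\le\tau$. Its fixed point satisfies $\|w\|_*\le C\|S(z)\|_*$.

For $\xi=v-u_\bP\in X_\bP$ we have $\xi=T\big(\cR-[S(v)-S(u_\bP)-\cL\xi]\big)$. Lemma \ref{linear} and \eqref{lip} in $L^2$ give the first estimate in \eqref{stab}. The second follows from Taylor's formula, because $I'(u_\bP)[\xi]=0$.
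\end{proof}

\section{The reduced functional}\label{red}

Define $\Phi(\bP)=I(u_\bP)$.

\begin{proposition}\label{natural}
For small $\e$, the function $\Phi$ is continuous on the admissible set and $C^1$ in its interior. If $\bP$ is an interior critical point, then $u_\bP$ is a positive solution of \eqref{eq}. For fixed $K$, we have $\|u_\bP-\sum_iU_i\|_{H^1}=o(1)$.
\end{proposition}

\begin{proof}
Fix $\e$ and $K$, and let $\bP_n\to\bP$. The functions $u_{\bP_n}$ are bounded in $H^2$ and have a uniform exponential decay. By uniqueness they converge in $H^1$ to $u_\bP$.

The pair $(u_\bP,c)$ solves the $C^1$ system
\[
I'(u)=\sum c_{ik}Z_{ik},\qquad\int uZ_{ik}=0 .
\]
Its linearization in $(u,c)$ is Fredholm of index $0$, and it is injective by Lemmas \ref{linear} and \ref{nonlinear}. The implicit function theorem shows that $\bP\mapsto u_\bP$ is $C^1$. Differentiating the constraints, we find
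\[
\frac{\partial\Phi}{\partial P_{jl}}=\sum_{i,k}c_{ik}\int Z_{ik}\frac{\partial u_\bP}{\partial P_{jl}}
=\sum_kc_{jk}\int u_\bP\,\partial_lZ_{jk}=\sum_kc_{jk}\big(-a_0\delta_{kl}+o(1)\big).
\]
So all the $c_{jk}$ vanish at a critical point. The last assertion is \eqref{stab} with $v=z_\bP$ and $\cR=S(z_\bP)$.
\end{proof}

In the rest of this section $K$ is fixed, and $b=m^2/(8\pi)$.

\begin{proposition}
There is a number $E_\e$, independent of $\bP$, such that for admissible $\bP$
\begin{multline}\label{exp}
\Phi(\bP)=KE_\e+\sum_i\cV(P_i)+\sum_{i<j}\frac{b\e^2}{|P_i-P_j|}\\
+O\Big(\e^4+\sum_i\int(V_\e(P_i+x)-1)^2\,\bar U^2(x)\,dx\Big).
\end{multline}
\end{proposition}

\begin{proof}
The summands of $z_\bP$ are radial and have disjoint supporting balls. By Newton's theorem, the first three terms are exactly $I(z_\bP)$, where $E_\e$ is the energy of $\bar U$ for the potential $1$. Now use \eqref{Sz} and \eqref{stab}.
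\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
By (V1) we can choose $\rho_\e\to0$, with $\rho_\e\ge\sqrt\e$, such that $V\ge1+\e$ for $\rho_\e/2\le|x|\le r_0$. On the support of $z_\bP$ we have $0\le V_\e-1=o(1)$. Hence \eqref{exp} becomes
\[
\Phi(\bP)-KE_\e=(1+o(1))\sum_i\cV(P_i)+\sum_{i<j}\frac{b\e^2}{|P_i-P_j|}+O(\e^4),
\]
with $\cV\geq 0$. On the boundary of the admissible set, either $d(\bP)=D$, or some $|\e P_i|=\rho_\e$ and then $\cV(P_i)\ge m\e/2$. In both cases the right-hand side is at least $(1-o(1))\,b\e^2/D$.

Let $e$ be a unit vector in the cone. Choose $a\ge K^2$ so large that the balls $B(jae,1)$, $1\le j\le K$, lie in the cone, and take $P_j=jaDe$. On the support of $z_\bP$ we have $|\e x|\le C\e\ell$, so $V_\e-1=o(\e^2/\ell)$ there. Also $\sum_{i<j}|P_i-P_j|^{-1}\le1/(2D)$. Thus $\Phi(\bP)-KE_\e\le(\frac12+o(1))\,b\e^2/D$.

The minimum of $\Phi$ is therefore interior, and Proposition \ref{natural} applies.
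\end{proof}

In Theorem \ref{main}(i) there is a further difficulty. The function $\cV$ contains a term of order $\e^2\Delta V(\e P)$, which is larger than the Coulomb interaction and may push the cluster away from the origin. We use connectedness to find a flat direction at the point where $\cV$ is minimal.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\Omega$ be the connected component containing $0$ of the set $\{x\in B_{r_0}:V(x)<1+\e^{3/2}\}$. It shrinks to the origin, and we take $\rho_\e=2\sup_\Omega|x|$. We minimize $\Phi$ on the compact set
\[
\Lambda=\{\bP:\ \e P_i\in\overline\Omega\ \text{ for all } i,\quad d(\bP)\ge D\}.
\]
Since $V\ge1$ and $D^2V$ is bounded near $0$, we have $|\nabla V|^2\le C(V-1)$ there. Hence, for $\e P\in\overline\Omega$ and $|x|\le\ell^2$,
\begin{equation}\label{glaeser}
0\le V_\e(P+x)-1\le C\big(V(\e P)-1+\e^2|x|^2\big).
\end{equation}
The error in \eqref{exp} is therefore $O(\e^3)$ on $\Lambda$. By Taylor's formula and the symmetry of $\bar U$,
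\begin{equation}\label{VV}
\cV(P)=\tfrac m2\big(V(\e P)-1\big)+O(\e^2).
\end{equation}

Let $P^*$ minimize $\cV$ on $\e^{-1}\overline\Omega$, and put $x^*=\e P^*$. From $\cV(P^*)\le\cV(0)=O(\e^2)$ we get $V(x^*)-1=O(\e^2)$ and $\nabla V(x^*)=O(\e)$. By \eqref{glaeser}, $B(x^*,\e\ell^2)\subset\Omega$. In particular $\nabla\cV(P^*)=0$.

\medskip\noindent{\bf Claim.} With $s=\sqrt\e$, there is a unit vector $e$ such that
\[
D^2V(x^*)[e,e]\le\osc(s)+Cs .
\]
If $|x^*|\le s$, take $e\in\ker D^2V(0)$. Otherwise the connected set $\Omega$, which contains $0$ and $x^*$, contains a point $x^*+se$ with $|e|=1$. Taylor's formula then gives
\[
\tfrac{s^2}2\big(D^2V(x^*)[e,e]-\osc(s)\big)\le V(x^*+se)-V(x^*)+s|\nabla V(x^*)|\le C\e^{3/2}.
\]
This proves the claim.

\medskip
It follows that $D^2V[e,e]\le2\osc(s)+Cs=o(\ell^{-3})$ on $B(x^*,s)$. Hence $\frac{d^2}{dt^2}\cV(P^*+te)\le o(\e^2\ell^{-3})$ for $0\le t\le K^3D$, and on this interval
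\[
\cV(P^*+te)\le\cV(P^*)+o(\e^2/\ell).
\]
The configuration $P_j=P^*+jK^2De$, $1\le j\le K$, belongs to $\Lambda$. By \eqref{exp},
\[
\min_\Lambda\Phi\le KE_\e+K\cV(P^*)+\big(\tfrac12+o(1)\big)b\e^2/D .
\]
If $\bP\in\Lambda$ and $d(\bP)=D$, then $\Phi(\bP)\ge KE_\e+K\cV(P^*)+(1-o(1))\,b\e^2/D$. If some $\e P_i\in\partial\Omega$, then $\cV(P_i)\ge\cV(P^*)+c\e^{3/2}$ by \eqref{VV}, and the same lower bound holds. So the minimum is interior, and Proposition \ref{natural} concludes the proof.
\end{proof}

\section{Clusters with many bumps}\label{sec:many}

When $K$ is large, the error in an expansion such as \eqref{exp} exceeds the interaction of a single pair. We therefore compare only configurations that differ in one point. We begin by cutting a solution into pieces.

\begin{lemma}\label{cut}
Let $\bP$ be admissible, and let $u\in H^2$ satisfy $\|u-z_\bP\|_*=o(1)$ and $S(u)\in Y_\bP$. Put
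\[
u_j=\chi(\cdot-P_j)u,\qquad \psi_j=u_j(P_j+\cdot),\qquad v=\sum_ju_j .
\]
Then $|\psi_j-\bar U|\le o(1)e^{-\eta|x|}$, so that $m_j:=\int\psi_j^2=m_0+o(1)$. Moreover $\|S(v)-S(u)\|_2\le\e^5$.
\end{lemma}

\begin{proof}
The first assertion follows from the bound for $\omega$ on $B(P_j,d/2)$. Outside the balls $B(P_j,2)$, the equation and interior estimates give $|u|+|\nabla u|+|\Delta u|\le C\omega$. By \eqref{tail}, $\|u-v\|_{H^2}\le C\e^8$. Now apply \eqref{lip}.
\end{proof}

We turn to Theorem \ref{many}. Write $\mu=\mu_\e$, $\Omega=\Omega_\e$, and let $\theta\le1$ be a small constant. Put
\[
\Theta=\theta\ell^{-3},\qquad r=(2\mu/\Theta)^{1/2},\qquad g=\big(2(V-1)/\Theta\big)^{1/2}\ \text{ on }B_{r_0}.
\]
Then $\Omega=\{g<r\}$ and $V-1=\mu g^2/r^2$. The hypotheses give
\begin{equation}\label{Kr}
\e D=o(r),\qquad\e^3K\le\theta\mu r=\tfrac12\theta^2M^3(r/D)^3 .
\end{equation}

We claim that $|\nabla V|^2\le2\Theta(V-1)$ in $\Omega$. Indeed, move from $x\in\Omega$ along a straight line in the direction $-\nabla V(x)$, up to the distance $|\nabla V(x)|/\Theta$. As long as we stay in $\Omega$, the bound on $D^2V$ shows that $V$ decreases, so we never leave $\Omega$. At the end point $V$ has dropped by at least $|\nabla V(x)|^2/(2\Theta)$ and is still at least $1$. This proves the claim.

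Thus $|\nabla g|\le1$ in $\Omega\setminus\{0\}$. For $x\in\Omega$ it follows that
\begin{equation}\label{glip}
|y-x|<r-g(x)\quad\Longrightarrow\quad y\in\Omega\ \text{ and }\ |g(y)-g(x)|\le|y-x| .
\end{equation}
Take $\rho_\e=\sup_\Omega|x|$, and define the compact sets
\[
\Sigma=\{y:\e y\in\Omega,\ g(\e y)\le r/2\},\qquad\Lambda=\{\bP\in\Sigma^K:d(\bP)\ge D\}.
\]
Since $\Sigma\supset B_{r/(2\e)}$, \eqref{Kr} shows that $\Lambda\neq\emptyset$ for small $\theta$.

Let $\bP$ minimize $\Phi$ on $\Lambda$, and apply Lemma \ref{cut} to $u=u_\bP$. The energy of the first bump, when placed at $y\in\Sigma$ in the field of the others, is
\[
F(y)=\frac12\int W(y+x)\psi_1^2(x)\,dx,\qquad W=V_\e-1+\e^2\sum_{j\ge2}\phi_{u_j}.
\]
We have $|\nabla\phi_{u_j}(x)|\le C(1+|x-P_j|)^{-2}$. By \eqref{count} and \eqref{phiomega}, on $\e^{-1}\Omega$,
\begin{equation}\label{gradW}
\begin{gathered}
0\le W=o(1),\\
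|\nabla W|\le\e(2\Theta\mu)^{1/2}+C\e^2(1+K^{1/3}D^{-2})\le C\e D^{-3/2}.
\end{gathered}
\end{equation}

\begin{lemma}\label{move}
If $\tilde\bP=(y,P_2,\dots,P_K)\in\Lambda$, then
\[
\Phi(\tilde\bP)-\Phi(\bP)=(1+o(1))\big(F(y)-F(P_1)\big)+O(\e^2D^{-3}).
\]
\end{lemma}

\begin{proof}
Let $\tilde v=\psi_1(\cdot-y)+\sum_{j\ge2}u_j$. By Lemma \ref{cut}, $v\in\cB_\bP$ and $\tilde v\in\cB_{\tilde\bP}$, and \eqref{stab} gives $I(v)=\Phi(\bP)+O(\e^{10})$. Since the supports are disjoint,
\[
I(\tilde v)-I(v)=F(y)-F(P_1).
\]

We now estimate $S(\tilde v)$. For $|x|\le D/3$,
\[
S(\tilde v)(y+x)=S(v)(P_1+x)+\big(W(y+x)-W(P_1+x)\big)\psi_1(x).
\]
By \eqref{gradW}, the last bracket equals $\frac2{m_1}(F(y)-F(P_1))+O(\e D^{-3/2}(1+|x|))$. On $B(P_j,D/3)$, $j\ge2$, we have
\[
S(\tilde v)=S(v)+\e^2\big(\phi_{\psi_1}(\cdot-y)-\phi_{\psi_1}(\cdot-P_1)\big)u_j .
\]
The squared $L^2$ norms of these last terms add up to at most
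\[
C\e^4\sum_{j\ge2}\big(|y-P_j|^{-2}+|P_1-P_j|^{-2}\big)\le C\e^4K^{1/3}\le C\e^3 .
\]
Elsewhere $S(\tilde v)=0$. Hence $S(\tilde v)-\cR\in Y_{\tilde\bP}$ for some $\cR$ with
\[
\|\cR\|_2^2\le C|F(y)-F(P_1)|^2+C\e^2D^{-3}.
\]
Since $F=o(1)$, the lemma follows from \eqref{stab}.
\end{proof}

The second half of the next proof is the adaptation of Lieb's argument.

\begin{lemma}\label{lieb}
Let $\theta$ be small, depending only on $p$ and $M$. If $y\in\Sigma$ and $F(y)\le\min_\Sigma F+\e^2D^{-2}$, then $g(\e y)\le r/4$ and $|y-P_j|>D$ for all $j\ge2$.
\end{lemma}

\begin{proof}
Average $F$ over $B_{r/(10\e)}$. The mean of $G$ over any ball of radius $R$ is at most $C/R$. Using \eqref{glip} and \eqref{Kr}, we obtain for small $\theta$
\[
\min_\Sigma F\le\frac{m_1}2\Big(\mu\big(\tfrac1{10}+o(1)\big)^2+\frac{Cm_0\e^3K}r\Big)\le\frac{m_1\mu}2\cdot\frac1{25}.
\]
On the other hand, $F(y)\ge\frac{m_1\mu}2\big(g(\e y)/r-o(1)\big)_+^2$, and $\e^2D^{-2}=o(\mu)$. Hence $g(\e y)\le r/4$.

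Suppose that $|y-P_j|\le D$ for some $j\ge2$. The closed ball $\mathcal O=\overline B(P_j,5D)$ lies in $\Sigma$, by \eqref{glip}. Let $F_j$ be the contribution of $\e^2\phi_{u_j}$ to $F$:
\[
F_j(y')=\frac{\e^2}{8\pi}\iint\frac{\psi_1^2(x)\,\psi_j^2(x')}{|y'-P_j+x-x'|}\,dx\,dx' .
\]
With $b_j=m_1m_j/(8\pi)$, we have $F_j(y)\ge b_j\e^2/(2D)$, while $F_j\le b_j\e^2/(4D)$ on $\partial\mathcal O$. The remaining Coulomb potentials are superharmonic, and $\Delta V\le3\Theta$ in $\Omega$. Therefore
\[
F-F_j-\tfrac14m_1\Theta\e^2|\cdot-P_j|^2
\]
is superharmonic in $\mathcal O$. The minimum principle gives
\[
F(y)\ge\min_{\partial\mathcal O}F+\frac{\e^2}{4D}\big(b_j-25\,m_1\theta M^3\big)\ge\min_\Sigma F+\frac{c\e^2}D
\]
for small $\theta$. This contradicts the assumption on $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Let $y$ minimize $F$ on $\Sigma$. By Lemma \ref{lieb}, $(y,P_2,\dots,P_K)\in\Lambda$. Since $\bP$ minimizes $\Phi$, Lemma \ref{move} gives $F(P_1)\le F(y)+C\e^2D^{-3}$. So Lemma \ref{lieb} applies to $P_1$ as well: $P_1$ is interior to $\Sigma$, and its distance from each of the other points exceeds $D$.

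The same holds for every index, so $\bP$ is interior to $\Lambda$. Propositions \ref{auxprop} and \ref{natural} give the theorem, with $Q_i=\e P_i$.
\end{proof}

\begin{proposition}\label{optimal}
Assume (V0), and let $V=1+|x|^\alpha$ near $0$, with $\alpha>2$. If positive solutions of \eqref{sps} satisfy \eqref{profile} with $K=K_\e$ and $\max_i|Q_i|\to0$, then for small $\e$
\[
K\le C\e^{-3}\ell^{-3(\alpha+1)/(\alpha-2)} .
\]
\end{proposition}

\begin{proof}
We may assume $K\geq2$. Apply Lemma \ref{cut} to the rescaled solution, with $P_i=Q_i/\e$. Testing $S(v)$ with $\nabla u_j$ gives
\[
\int u_j^2\,\nabla V_\e=\e^2\sum_{i\ne j}f_{ji}+O(\e^5),\qquad f_{ji}=-\int u_j^2\,\nabla\phi_{u_i},
\]
because $f_{jj}=0$. We have $f_{ji}=-f_{ij}$ and $|f_{ij}|\le C|P_i-P_j|^{-2}$. Multiply by $P_j$ and sum over $j$. By \eqref{count}, the right-hand side is at most $C\e^2K^{5/3}/D$.

On the left, an index with $|P_j|\ge D/2$ contributes at least $c\e^\alpha|P_j|^\alpha$. There is at most one other index, and it contributes $O(\e^\alpha D^\alpha)$. Using \eqref{count} again,
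\[
\e^\alpha D^\alpha\big(cK^{1+\alpha/3}-C\big)\le C\e^2K^{5/3}/D .
\]
This implies the stated bound.
\end{proof}

\section{Nonexistence of clusters}\label{sec:non}

We now prove Theorem \ref{non}. Suppose that $D^2V(x)\ge\lambda|\log|x||^{-3}\,\mathrm{Id}$ for small $x\ne0$, with $\lambda>0$, and that there is a $K$-cluster for some fixed $K\ge2$. We shall bound $\lambda$ by a constant that depends only on $p$. Until the last step, constants may depend on $K$ and $V$.

If $x,y$ are small and $|x-y|\ge4\e$, then at least half of the segment between them lies outside $B_\e$. Hence
\begin{equation}\label{mono}
(\nabla V(x)-\nabla V(y))\cdot(x-y)\ge\tfrac\lambda2\ell^{-3}|x-y|^2 .
\end{equation}

Write the rescaled solution as $u=z+w$, where now $z=\sum_iU_i$. Then \eqref{regime} holds and $\|w\|_{H^1}\to0$. The Jacobian of the map $\bP\mapsto\big(\int(u-z)Z_{ik}\big)_{i,k}$ is $a_0\mathrm{Id}+o(1)$ near the given configuration. So, after moving the points by $o(1)$, we may assume that $w\in X_\bP$.

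Since $p<5$, elliptic regularity bounds $u$ in $C^1$, and thus $\|w\|_\infty\to0$. Outside balls of a fixed radius around the $P_i$ we have $u^{p-1}\le\eta^2$. Comparison with $\omega$ and interior estimates give $u+|\nabla u|\le C\omega$.

\medskip\noindent{\bf Step 1: $|P_i|\le C\ell^4$ for all $i$.}
Let $\mathcal I$ be the set of indices that can be joined to $i$ by a chain of points with steps of length at most $D$. Put $\psi=1-\prod_{j\in\mathcal I}(1-\chi(\cdot-P_j))$. On the support of $\nabla\psi$, all the points $P_j$ are at distance at least $D/4$. Multiply \eqref{eq} by $\psi\nabla u$ and integrate by parts. By \eqref{tail},
\[
\int\psi u^2\,\nabla(V_\e+\e^2\phi_u)=O(\e^5).
\]
Here $\nabla\phi_u$ is bounded, $\int\psi u^2\ge c$, and $\nabla V_\e=\e\nabla V(\e P_i)+O(\e^2\ell)$ on the support of $\psi$. Thus $|\nabla V(\e P_i)|\le C\e\ell$. The claim follows from \eqref{mono} with $y=0$.

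\medskip\noindent{\bf Step 2: the balance of forces.}
Fix $\beta$ with $1<2\beta<1+\sigma/2$. Define the radial functions $H=\phi_U*U^2$ and $J=U^p*U$. We claim that
\begin{equation}\label{force}
\nabla\cV(P_i)+\sum_{j\ne i}\nabla\Big(\frac{\e^2}2H-J\Big)(P_i-P_j)=O(\e^3+e^{-2\beta d}).
\end{equation}

At a given point, let $a\ge b$ be the two largest of the values $U_j$. Distinguishing the cases $U_i=a$ and $U_i\le b$, Taylor's formula gives
\begin{gather*}
\Big|z^p-\sum_jU_j^p\Big|+|z^{p-1}-U_i^{p-1}|\,U_i\le Ca^\sigma b\le C(ab)^{(1+\sigma)/2},\\
\Big|z^p-\sum_jU_j^p-pU_i^{p-1}\sum_{j\ne i}U_j\Big|\,U_i\le Cab^{1+\sigma}\le C(ab)^{1+\sigma/2}.
\end{gather*}
For $j\ne l$ and $0<t'<t$, the $L^1$ and $L^2$ norms of $(U_jU_l)^t$ are $O(e^{-t'd})$. So the first line is $O(e^{-\beta d})$ in $L^2$, and the second is $O(e^{-2\beta d})$ in $L^1$.

Put $\delta=\e^2\ell^8+e^{-\beta d}$. Since $|V_\e-1|\le C\e^2|x|^2$ on $\R^3$, Step 1 gives $\|(V_\e-1)z\|_2\le C\delta$. Hence $\|S(z)\|_2\le C\delta$. Lemma \ref{linear} and \eqref{lip} then give $\|w\|_{H^1}\le C\delta$.

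Next we show that $\int(S(u)-S(z))\nabla U_i=O(\delta^2)$.
\begin{itemize}
\item The integral of $(-\Delta w+w-pU_i^{p-1}w)\nabla U_i$ vanishes.
\item The terms $(V_\e-1)w$, $\e^2(\phi_uu-\phi_zz)$ and $p(z^{p-1}-U_i^{p-1})w$ each contribute $O(\delta\|w\|_{H^1})$.
\item The remaining term satisfies $|u^p-z^p-pz^{p-1}w|\,|\nabla U_i|\le Cw^2$. For $p\ge2$ this is clear. For $p<2$ it follows from $|\nabla U_i|\le Cz$ and the inequality $|(1+t)^p-1-pt|\le Ct^2$, valid for $t\ge-1$.
\end{itemize}
As $S(u)=0$, we conclude that $\int S(z)\nabla U_i=O(\delta^2)$. Up to errors $O(\delta^2)$, the three parts of this integral are
\begin{align*}
\int(V_\e-1)z\,\nabla U_i&=-\nabla\cV(P_i),\\
\e^2\int\phi_zz\,\nabla U_i&=\e^2\sum_{j\ne i}\int\phi_{U_j}U_i\nabla U_i=-\frac{\e^2}2\sum_{j\ne i}\nabla H(P_i-P_j),\\
-\int\Big(z^p-\sum_jU_j^p\Big)\nabla U_i&=-\sum_{j\ne i}\int U_j\nabla(U_i^p)=\sum_{j\ne i}\nabla J(P_i-P_j).
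\end{align*}
In the first two lines we used $\int(1+|x|^2)U_jU_l\le C\ell^8e^{-\beta d}$ for $j\ne l$. In the first we also replaced $U$ by $\bar U$, at a cost $O(\e^5)$. This proves \eqref{force}.

We shall need the behaviour of $H$ and $J$ at infinity. As $s\to\infty$,
\begin{equation}\label{HJ}
|H'(s)|\le C_ps^{-2},\qquad se^sJ'(s)\to-A\int U^p(x)e^{x_1}\,dx<0 .
\end{equation}
The first bound follows from $|\nabla\phi_U|\le C(1+|x|)^{-2}$. The limit follows from \eqref{decay} by dominated convergence, since $(1+|x|)e^{|x|}U^p\in L^1$. Writing $d_{ij}=|P_i-P_j|$, we have in particular $J'(d_{ij})<0$ for all $i\ne j$.

\medskip\noindent{\bf Step 3: $e^{-d}\le C\e^2\ell^8$.}
Let $\kappa=\beta+\frac12\in(1,2\beta)$, and let $P_1$ belong to a closest pair. Let $\mathcal I$ now be the set of indices that can be joined to $1$ by steps of length at most $\kappa d$. Multiply \eqref{force} by $P_i-P_1$ and sum over $i\in\mathcal I$. For these indices $|P_i-P_1|\le Cd$, and $|\nabla\cV(P_i)|\le C\e^2\ell^4$ by Step 1. Therefore
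\[
ce^{-d}\le\sum_{i,j\in\mathcal I,\ i<j}-J'(d_{ij})\,d_{ij}\le Cd\,\big(\e^2\ell^4+e^{-\kappa d}\big).
\]
Since $d\to\infty$ and $d\le C\ell^4$, the claim follows. Consequently $d\ge\ell$ for small $\e$, and the error in \eqref{force} is $O(\e^{2+\nu})$ for some $\nu>0$.

\medskip\noindent{\bf Step 4: conclusion.}
Let $\bar P$ be the barycenter of the $P_i$. Multiply \eqref{force} by $P_i-\bar P$ and sum over all $i$. The terms containing $J$ have a favourable sign and can be dropped. We obtain
\[
\frac1K\sum_{i<j}\big(\nabla\cV(P_i)-\nabla\cV(P_j)\big)\cdot(P_i-P_j)\le C_p\e^2\sum_{i<j}\frac1{d_{ij}}+o(\e^2/\ell).
\]
By \eqref{mono}, each summand on the left is at least $\frac m4\lambda\e^2\ell^{-3}d_{ij}^2$. Applying \eqref{count} to both sides,
\[
c'\lambda\,\ell^{-3}K^{5/3}d^2\le C'K^{5/3}d^{-1}+o(1/\ell),
\]
where $c'$ and $C'$ depend only on $p$. Since $d\ge\ell$, letting $\e\to0$ gives $\lambda\le C'/c'$. Theorem \ref{non} follows with $\lambda_*=2C'/c'$.

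At a nondegenerate minimum, the hypothesis of Theorem \ref{non} holds in a small enough neighbourhood of $0$. This proves Theorem \ref{main}(ii). \qed

\end{document}
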